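\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stability of an inviscid stratified fluid]{The temperature alone stabilizes an inviscid buoyancy-driven fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study perturbations of the hydrostatic equilibrium for the two-dimensional Boussinesq system on the whole plane when the fluid has no viscosity. We prove that thermal diffusion in the horizontal direction alone makes the equilibrium asymptotically stable. Small, smooth and integrable perturbations remain small in Sobolev norm with no loss of derivatives, and they decay like $t^{-1/4}$ in $L^2$ and like $t^{-1}$ in $L^\infty$. The same is true when the only dissipation is horizontal viscosity. For the inviscid fluid, both the direction of the diffusion and the integrability assumption are sharp. If any vertical thermal diffusion is present, or if $L^1$ is replaced by $L^q$ with $1<q\le2$, then the equilibrium is unstable and the generic solution is unbounded in Sobolev norm. The stability proof combines the dispersion of internal waves with a normal form and a weighted energy estimate.
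\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide when the temperature can stabilize a fluid that has no viscosity. We work with the two-dimensional (2D) Boussinesq system
\begin{equation}\label{bous}
\begin{cases}
\p_tU+U\cdot\na U=-\na P+\nu\,\p_{11}U+\Theta\mathbf e_2,\qquad x\in\R^2,\ t>0,\\
\p_t\Theta+U\cdot\na\Theta=\eta\,\p_{11}\Theta+\kappa\,\p_{22}\Theta,\\
\na\cdot U=0
\end{cases}
\end{equation}
for the velocity $U$, the pressure $P$ and the temperature $\Theta$. The coefficients $\nu,\eta,\kappa$ are nonnegative. The main case is $\nu=0$, in which the momentum equation is the Euler equation driven by buoyancy.

Neglecting viscosity while keeping heat conduction is natural at small Prandtl number, for example in stellar interiors \cite{Lig}. For decaying data, global regularity without viscosity was proved by Chae \cite{Chae} for full thermal diffusion and by Danchin and Paicu \cite{DP} for horizontal thermal diffusion. Their bounds grow in time and do not address stability.

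We consider the hydrostatic equilibrium $(U,\Theta,P)=(0,x_2,\frac12x_2^2)$. The perturbation $(u,\theta,p)$ solves
\begin{equation}\label{pert}
\begin{cases}
\p_tu+u\cdot\na u=-\na p+\nu\,\p_{11}u+\theta\mathbf e_2,\\
\p_t\theta+u\cdot\na\theta+u_2=\eta\,\p_{11}\theta+\kappa\,\p_{22}\theta,\\
\na\cdot u=0.
\end{cases}
\end{equation}
We write $V=(u,\theta)$ and $V_0=V|_{t=0}$. Initial velocities are always divergence free, and Sobolev indices are integers. The terms $\theta\mathbf e_2$ and $u_2$ cancel in energy estimates, so the classical local theory \cite[Chapter 3]{MB} applies. If $V_0\in H^s$ with $s\ge3$, there is a unique maximal solution $V\in C([0,T^*);H^s)$, it satisfies $\|V(t)\|_{L^2}\le\|V_0\|_{L^2}$ and
\begin{equation}\label{local}
\|V(t)\|_{H^s}\le\|V_0\|_{H^s}\exp\Big(C_s\int_0^t\|\na V\|_{L^\infty}\,d\tau\Big),
\end{equation}
and $T^*<\infty$ is possible only if the integral diverges as $t\to T^*$.

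When $\nu=0$, the vorticity $\om=\p_1u_2-\p_2u_1$ satisfies
\[
\p_t\om+u\cdot\na\om=\p_1\theta .
\]
Without the right-hand side this is the 2D Euler equation. There $\na\om$ can be unbounded in time \cite{CJ}, and making the data small merely rescales time. Ben Said, Pandey and Wu \cite{BPW} showed that horizontal thermal diffusion does control $\na\om$ if the fluid also has vertical viscosity. That viscosity absorbs the highest derivatives in their estimate of $\int\na\om\cdot\na u\cdot\na\om\,dx$. In an inviscid fluid nothing can play this role.

To see what the temperature provides, let $\kappa=0$ and $\nu+\eta>0$. Replacing $V(x,t)$ by $\lambda^{-1}V(\lambda x,t)$ divides $\nu$ and $\eta$ by $\lambda^2$, so we may assume $\nu+\eta=2$. Put $\Lambda=(-\Delta)^{1/2}$, $R_j=\p_j\Lambda^{-1}$, $a=\Lambda^{-1}\om$ and $Z=(a,\theta)$. Then $u=(R_2a,-R_1a)$, and (\ref{pert}) becomes
\begin{equation}\label{Zeq}
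\p_tZ=\cL Z+\cN,\qquad
\cL=\begin{pmatrix}\nu\p_{11}&R_1\\R_1&\eta\p_{11}\end{pmatrix},\qquad
\cN=-\begin{pmatrix}\Lambda^{-1}(u\cdot\na\om)\\u\cdot\na\theta\end{pmatrix}.
\end{equation}
If $\nu\eta=0$, both components of a solution of $\p_tZ=\cL Z$ satisfy the degenerate damped wave equation
\[
\p_{tt}f-2\,\p_{11}\p_tf+\p_{11}\Delta^{-1}f=0 .
\]
Two quantities govern its behavior at the frequency $\xi$:
\[
\rho=\xi_1/|\xi|,\qquad z=\xi_1|\xi| .
\]
For small $|z|$ the solutions are internal waves with time frequency close to $\pm\rho$ and damping rate $\xi_1^2$. For large $|z|$ one mode is damped only at a rate comparable to $|\xi|^{-2}$. So there is no smoothing, and decay costs derivatives.

We separate the two regimes. Fix a smooth $\chi_0$ with $0\le\chi_0\le1$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$, and set
\[
\chi(\xi)=\chi_0(\rho)\chi_0(z),\qquad \cW(t)=\chi(D)e^{t\cL},\qquad \cD(t)=(1-\chi(D))e^{t\cL}.
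\]
The symbols of these operators are denoted by $\widehat\cW$ and $\widehat\cD$. Let $P_K$, $K\in2^{\mathbb Z}$, be the Littlewood--Paley projections onto $K/2\le|\xi|\le2K$. We write $\jb y=1+|y|$ and
\[
g(v)=\frac{v^2}{(1+v^2)^2},\qquad \gamma(t,x_1)=\frac1{\jb t}\,g\Big(\frac{x_1}{\jb t}\Big).
\]

\begin{pro}\label{lin}
Let $\nu,\eta\ge0$ and $\nu+\eta=2$. With absolute constants, for $t,T\ge0$, $K\in2^{\mathbb Z}$ and $j=0,1,2$,
\begin{gather}
|\widehat\cD(t,\xi)|\ls e^{-ct|\xi|^2/\jb\xi^4},\qquad
|\xi_1|^j|\widehat\cW(t,\xi)|\ls\jb t^{-j/2}e^{-c\jb t\xi_1^2},\label{La}\\
\|\p_1^j\cW(t)P_Kf\|_{L^\infty}\ls K^2\jb t^{-1-j/2}\|P_Kf\|_{L^1},\label{Lb}\\
\int_0^T\|\p_1\cW(t)P_Kf\|_{L^\infty}\,dt\ls K\log(2+T)\,\|P_Kf\|_{L^2},\label{Lc}\\
|\cW(t)P_Kf(x)|\ls\jb K^4\int_{\R^2}\big(\gamma(t,x_1-y_1)+\jb t^{-3/2}\big)|P_Kf(y)|\,dy.\label{Ld}
\end{gather}
\end{pro}

Our main result is the nonlinear stability of the equilibrium.

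\begin{thm}\label{stable}
Let $\kappa=0$ and $\nu+\eta>0$, where either $\nu$ or $\eta$ may vanish. There are $\ve_0,C>0$, depending only on $\nu+\eta$, with the following property. If
\[
\ve:=\|V_0\|_{H^{13}}+\|V_0\|_{W^{9,1}}\le\ve_0,
\]
then the solution of (\ref{pert}) is global and, for all $t\ge0$,
\begin{equation}\label{main}
\|V(t)\|_{H^{13}}+\jb t^{\frac14}\|V(t)\|_{H^8}+\jb t^{\frac34}\|\p_1V(t)\|_{H^8}+\jb t\|V(t)\|_{W^{3,\infty}}\le C\ve .
\end{equation}
If in addition $V_0\in H^s$ for some $s\ge13$, then
\begin{equation}\label{high}
\sup_{t\ge0}\|V(t)\|_{H^s}\le C_s\big(\|V_0\|_{H^s}+\ve\big).
\end{equation}
\end{thm}

The threshold $\ve_0$ does not depend on $s$. By interpolation, if such a datum lies in every $H^s$, then every Sobolev norm of the solution tends to zero. The choice $\nu=0$ gives an inviscid fluid stabilized by horizontal heat conduction alone. The choice $\eta=0$ gives a fluid with horizontal viscosity and no heat conduction. We have not optimized the numbers $13$ and $9$.

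The proof must overcome two obstacles. The first is that the vertical transport $u_2\p_2V$ does not decay fast enough in $L^1$ to be inserted in (\ref{Lb}). We remove it with the temperature equation. If $D_t=\p_t+u\cdot\na$, then
\begin{equation}\label{key}
\begin{aligned}
u_2\,\om&=-D_t(\theta\om)+\tfrac12\p_1(\theta^2)+\eta\,\om\,\p_{11}\theta+\nu\,\theta\,\p_{11}\om,\\
u_2\,\theta&=-\tfrac12D_t(\theta^2)+\eta\,\theta\,\p_{11}\theta .
\end{aligned}
\end{equation}
After the resulting quadratic change of unknown, each nonlinear term either has the factor $\rho$ in its symbol or is integrable in space and time. This gives the decay rates in (\ref{main}).

The second obstacle is that the rate $\|\na V\|_{L^\infty}\ls\ve/t$ is not integrable, so (\ref{local}) allows growth like $t^{C\ve}$. We use the fact that the waves travel horizontally and pass each point in finite time. More precisely, we prove
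\[
|\na V(x,t)|\le h(t)+(\gamma(t,\cdot)*\mu)(x_1)
\]
with $h$ and $\mu$ small in $L^1$. The last term is minus the time derivative of a bounded function, and a weight in the energy absorbs it.

One might expect additional diffusion to help. For the inviscid fluid it destroys stability, and so does any weakening of the integrability.

\begin{thm}\label{unstable}
Let $\nu=0$ and $\eta+\kappa>0$. Let $s\ge2$, $0\le k\le s$ and $1\le q\le2$, and let $X$ be the Banach space of data $V_0\in H^s\cap W^{k,q}$ with $\na\cdot u_0=0$. Assume that $\kappa>0$ or $q>1$.
\begin{enumerate}
\item[(a)] For all $\delta,R>0$ there is a Schwartz datum with $\|V_0\|_X\le\delta$ whose solution satisfies $\|u(T)\|_{H^s}>R$ for some $T<T^*$.
\item[(b)] If $s\ge3$, the data for which $\sup_{t<T^*}\|V(t)\|_{H^s}=\infty$ form a dense $G_\delta$ subset of $X$.
\end{enumerate}
\end{thm}

The two theorems give a complete alternative for inviscid heat-conducting fluids. For $s\ge13$ and $1\le q\le2$, smallness in $H^s\cap W^{9,q}$ implies smallness in $H^s$ for all time \emph{if and only if} $\kappa=0$ and $q=1$. Theorem \ref{unstable} concerns the Sobolev norm in which the data are measured. It does not exclude stability in weaker norms.

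The reason for the alternative can be seen on a horizontal jet of speed $A$, unit width and length $\ell\gg1$. When $\kappa=0$, buoyancy disperses the jet in a time of order $\ell$. The total shear felt by a particle is then of order $A\ell$, which is the $L^1$ norm of the jet. When $\kappa>0$, vertical conduction erases the temperature anomaly and the jet survives for a time of order $\ell^2$. The total shear $A\ell^2$ can be large even though $A\ell$ is small. That conduction weakens the effect of stratification is familiar in astrophysics \cite{Lig}.

We close with earlier work. Stability of the hydrostatic equilibrium with full viscosity and no thermal diffusion was studied on bounded domains, the torus and a strip in \cite{DWZZ,TWZZ,DS}, and with velocity damping in \cite{CCL}. On the plane, stability is known for several combinations of a directional viscosity and a directional thermal diffusion \cite{BPW,KLN,DW,WYZ}. Paicu and Zhu \cite{PZ} treat the Navier--Stokes equations with vertical viscosity under a symmetry assumption. All of these results use dissipation or damping in the momentum equation. With no dissipation in either equation, stability on long finite time intervals was obtained in \cite{EW,JW}. For full thermal diffusion and no viscosity, \cite[Section 1.2]{DW} reports an observation from \cite[Remark 1.2(3)]{KLN} that $H^1$ or $H^2$ stability holds. Theorem \ref{unstable}(a) rules out an $H^2$ bound for the velocity in that case.

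The closest result is that of Wu, Yan and Zhu \cite{WYZ}. They take $\nu=\eta=1$, $\kappa=0$ and data small in $H^{14}\cap W^{3,1}$, and prove stability with the $L^2$ decay rate $t^{-1/8-1/120}$. The idea of using dispersion where the phase $\rho$ is nondegenerate, and dissipation elsewhere, is theirs. In their system every component is diffused horizontally. Theorem \ref{stable} asks for more derivatives in $L^1$, but it allows either equation to have no dissipation at all.

Several of our tools have classical origins. The multiplier used for (\ref{La}) is of Shizuta--Kawashima type \cite{SK}. The change of unknown is a normal form in the sense of Shatah \cite{Sh} and imitates the passage to isopycnal coordinates \cite{Va}; a related cubic correction of the energy appears in \cite{DW}. The weight is a version of Alinhac's ghost weight \cite{Al}. The deduction of norm growth from Lagrangian stretching follows \cite{FV,Ko}, and its combination with Baire's theorem follows \cite{EMS,AS}.

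Section \ref{sec2} proves Proposition \ref{lin}, Section \ref{sec3} proves Theorem \ref{stable}, and Section \ref{sec4} proves Theorem \ref{unstable}.

\section{Proof of Proposition \ref{lin}}\label{sec2}

This section establishes the linear estimates and then records the forms in which they are used. We start with the undamped waves. Note that $g$ is bounded and Lipschitz. Since $g(v)=g(1/v)$, it also satisfies
\begin{equation}\label{gscale}
g(Kv)\le\max\{K,K^{-1}\}^2g(v)\qquad\text{for all }K>0 .
\end{equation}

\begin{lem}\label{osc}
Let $\phi\in C_c^\infty(\{\xi_2\ne0\})$ and $k(t,x)=\int e^{ix\cdot\xi+it\rho}\phi(\xi)\,d\xi$. Then, for all $t\in\R$ and with constants depending on $\phi$,
\[
|k(t,x)|\ls\gamma(t,x_1)+\jb t^{-2}\ls\jb t^{-1}.
\]
\end{lem}

\begin{proof}
We may assume $|t|\ge1$. The Hessian determinant of $\rho$ is $-\xi_2^2/|\xi|^6$, which does not vanish on the support of $\phi$. The Fourier transform of a smooth compactly supported density on a surface in $\R^3$ with nonzero Gaussian curvature decays like the inverse of the distance to the origin \cite[Chapter VIII, \S3]{St}. Applied to the graph of $\rho$, this gives $|k|\ls|t|^{-1}$.

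Next, $\p_{\xi_1}\rho=\xi_2^2/|\xi|^3$ lies between two positive constants on the support of $\phi$. Hence there is $C_0$ such that $|x_1+t\,\p_{\xi_1}\rho|\gtrsim|t|$ unless $C_0^{-1}\le|x_1/t|\le C_0$. Outside this range, two integrations by parts in $\xi_1$ give $|k|\ls|t|^{-2}$. Inside it, $\gamma(t,x_1)\gtrsim|t|^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
We first prove (\ref{La}). Exchanging the two components if necessary, assume $\eta\ge1$. At a fixed frequency the linear system is
\[
Y_1'=-\nu\xi_1^2Y_1+i\rho Y_2,\qquad Y_2'=i\rho Y_1-\eta\xi_1^2Y_2 .
\]
With $J=\operatorname{Re}(iY_1\overline{Y_2})$,
\[
(|Y|^2)'\le-2\xi_1^2|Y_2|^2,\qquad J'=-2\xi_1^2J+\rho\,(|Y_1|^2-|Y_2|^2).
\]
Put $d=\xi_1^2/(1+z^2)$ and $\sigma=z/(2+2z^2)$. Then $|\sigma|\le\frac14$, $\sigma\rho=d/2$ and $\sigma^2\xi_1^2\le d/4$. Therefore
\[
(|Y|^2-\sigma J)'\le-2\xi_1^2|Y_2|^2+2|\sigma|\xi_1^2|Y_1||Y_2|-\tfrac d2|Y_1|^2+\tfrac d2|Y_2|^2\le-\tfrac d4|Y|^2,
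\]
and the symbol of $e^{t\cL}$ is $O(e^{-ctd})$. On the support of $\chi$ we have $\xi_1^2\le|z|\le\frac12$ and $d\ge\frac45\xi_1^2$. On the support of $1-\chi$ we have $|\rho|\ge\frac14$ or $|z|\ge\frac14$, and in both cases $d\gtrsim|\xi|^2/\jb\xi^4$. This proves (\ref{La}).

For the other estimates we factor $\cW$. Let $\beta=(\nu-\eta)/2\in[-1,1]$. The symbol of $\cL$ is
\[
-\xi_1^2I+\rho A,\qquad A=\begin{pmatrix}-\beta z&i\\i&\beta z\end{pmatrix}.
\]
For $|z|\le\frac12$ we have $A^2=-r^2I$ with $r=(1-\beta^2z^2)^{1/2}$. The matrices $\Pi_\pm=\frac12(I\pm A/(ir))$ are smooth functions of $z$, and $\rho(r-1)=-\xi_1^2\beta^2z/(1+r)$. Choose $\phi_0\in C_c^\infty(\R^2\setminus\{0\})$ equal to $1$ for $\frac12\le|\xi|\le2$. Choose a real $\phi\in C_c^\infty(\{\xi_2\neq0\})$ equal to $1$ on $\operatorname{supp}\phi_0\cap\{|\rho|\le\frac12\}$. Then
\begin{equation}\label{factor}
\cW(t)P_K=\sum_\pm m_\pm(t,D)\,U_\pm(t)P_K,
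\end{equation}
where $U_\pm(t)$ has the symbol $e^{\pm it\rho}\phi(\xi/K)$ and
\[
m_\pm(t,\xi)=\chi(\xi)\,\phi_0(\xi/K)\exp\Big(-t\xi_1^2\Big(1\pm\frac{i\beta^2z}{1+r}\Big)\Big)\Pi_\pm .
\]

Let $\lambda=\min\{K,K^{-1},\jb t^{-1/2}\}$. On the support of $m_\pm$ we have $|\xi|\approx K$ and $|\xi_1|\ls\min\{K,K^{-1}\}$, so $|\xi_1|/\lambda\ls(1+t\xi_1^2)^{1/2}$. On this set, each operator $(\lambda\p_{\xi_1})^{n_1}(K\p_{\xi_2})^{n_2}$ maps $\rho$, $z$ and $\xi/K$ to bounded functions, and maps $t\xi_1^2$ to $O(1+t\xi_1^2)$. It follows that
\[
\big|(\lambda\p_{\xi_1})^{n_1}(K\p_{\xi_2})^{n_2}(\xi_1^jm_\pm)\big|\ls\lambda^j\jb{\xi_1/\lambda}^{-2}\,\mathbf 1_{\{|\xi_2|\ls K\}}.
\]
After integration by parts, the kernel $M_\pm$ of $m_\pm(t,D)$ satisfies
\[
|\p_1^jM_\pm(x)|\ls\lambda^{j+1}K\jb{\lambda x_1}^{-3}\jb{Kx_2}^{-3}.
\]
In particular,
\begin{equation}\label{M}
\|\p_1^jM_\pm\|_{L^1}\ls\jb t^{-j/2},\qquad \|x_1M_\pm\|_{L^1}\ls\lambda^{-1}.
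\end{equation}

Since $\rho$ is homogeneous of degree zero, the kernel of $U_\pm(t)$ is a constant multiple of $K^2k(\pm t,Kx)$. Thus (\ref{Lb}) follows from (\ref{factor}), (\ref{M}) and Lemma \ref{osc}.

Lemma \ref{osc}, applied with $\phi^2$, also gives
\[
\|U_\pm(t)U_\pm(t')^*\|_{L^1\to L^\infty}\ls K^2\jb{t-t'}^{-1}.
\]
By the $TT^*$ argument and Young's inequality,
\[
\|U_\pm f\|_{L^2(0,T;L^\infty)}\ls K\,(\log(2+T))^{1/2}\|f\|_{L^2}.
\]
Together with (\ref{M}) for $j=1$ and the Cauchy--Schwarz inequality in $t$, this gives (\ref{Lc}).

Finally, $\gamma(t,\cdot)$ has Lipschitz constant $O(\jb t^{-2})$. By (\ref{M}), the kernel of $m_\pm(t,D)U_\pm(t)$ is bounded by a constant times
\[
K^2\int|M_\pm(y)|\big(\gamma(t,Kx_1-Ky_1)+\jb t^{-2}\big)dy\ls K^2\gamma(t,Kx_1)+K^2\jb t^{-2}(1+K/\lambda).
\]
Now (\ref{Ld}) follows from (\ref{gscale}) and $K/\lambda\le\jb K^2\jb t^{1/2}$.
\end{proof}

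We use $\cR$ for any polynomial in $R_1,R_2$, or any matrix of such polynomials. For $f\in L^2$ define
\[
\|f\|_{Y^m}=\sup_K\jb K^m\|P_Kf\|_{L^1},\qquad \|f\|_{\cB}=\sum_K\jb K^3\|P_Kf\|_{L^\infty}.
\]
The operators $\cR$ are bounded on $H^m$, $Y^m$ and $\cB$. Moreover,
\begin{gather*}
\|\jb\xi^m\widehat f\,\|_{L^\infty}\ls\|f\|_{Y^m}\ls\|f\|_{W^{m,1}},\\
\|f\|_{W^{3,\infty}}\ls\|f\|_{\cB}\ls\|\jb\xi^3\widehat f\,\|_{L^1}\ls\|f\|_{H^5}.
\end{gather*}

\begin{lem}\label{cons}
For $j=0,1,2$ and $m\ge0$,
\begin{gather}
\|\p_1^j\cW(t)f\|_{H^m}\ls\min\big\{\jb t^{-\frac j2}\|f\|_{H^m},\ \jb t^{-\frac14-\frac j2}\|f\|_{Y^{m+1}}\big\},\label{W2}\\
\|\p_1^j\cW(t)P_Kf\|_{L^\infty}\ls K^{\frac12}\jb t^{-\frac14-\frac j2}\|P_Kf\|_{L^2}.\label{W2inf}
\end{gather}
If $[f]$ denotes either $\|f\|_{Y^0}+\|f\|_{H^{11}}$ or $\|\Lambda^{-1}f\|_{H^{12}}$, then for $j=0,1$,
\begin{equation}\label{Dest}
\|\Lambda^j\cD(t)f\|_{H^8}+\jb t^{\frac12}\|\Lambda^j\cD(t)f\|_{\cB}\ls\jb t^{-\frac{j+1}2}[f].
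\end{equation}
\end{lem}

\begin{proof}
The bounds (\ref{W2}) and (\ref{W2inf}) follow from (\ref{La}), Plancherel's theorem and the Cauchy--Schwarz inequality, because $\int e^{-c\jb t\xi_1^2}d\xi_1\ls\jb t^{-1/2}$.

For (\ref{Dest}) we estimate the $L^2$ and $L^1$ norms of the Fourier transform. On $\{|\xi|\le1\}$, either $\widehat f\in L^\infty$ or $\widehat f/|\xi|\in L^2$. We use H\"older's inequality and
\[
\big\||\xi|^ne^{-ct|\xi|^2}\big\|_{L^q(|\xi|\le1)}\ls\jb t^{-\frac n2-\frac1q},\qquad q=1,2,\infty .
\]
On $\{|\xi|\ge1\}$, both choices of $[f]$ control $\||\xi|^{11}\widehat f\,\|_{L^2}$, and $|\widehat\cD|\ls\jb t^{-n/2}|\xi|^n$ for each $n\ge0$. Taking $n=j+1$ bounds the $H^8$ norm at the cost of $2j+9\le11$ derivatives. Taking $n=j+2$ bounds the $\cB$ norm at the cost of $2j+7$ derivatives.
\end{proof}

\section{Proof of Theorem \ref{stable}}\label{sec3}

The proof is a bootstrap argument for the quantity
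\[
\cE=\cE(T)=\sup_{0\le t\le T}\Big(\|V\|_{H^{13}}+\jb t^{\frac14}\|V\|_{H^8}+\jb t^{\frac34}\|\p_1V\|_{H^8}+\jb t\|V\|_{W^{3,\infty}}\Big).
\]
We assume $\kappa=0$ and $\nu+\eta=2$. In the four lemmas below, $V$ is a solution on $[0,T]$ that lies in every $H^s$, with $\ve\le1$ and $\cE\le1$. We put
\[
\delta=\ve+\cE^2 .
\]
All constants are independent of $T$. Our goal is the bound $\cE\ls\delta$. We repeatedly use the Moser inequality
\begin{equation}\label{moser}
\|\p^\alpha f\,\p^{\alpha'}f\|_{L^2}\ls\|f\|_{L^\infty}\|f\|_{H^{|\alpha|+|\alpha'|}},
\end{equation}
where the two factors may be different components of $f$, and the elementary bound
\begin{equation}\label{conv}
\int_0^t\jb{t-\tau}^{-b_1}\jb\tau^{-b_2}\,d\tau\ls\jb t^{-\min\{b_1,b_2\}}\qquad(b_1\ge0,\ b_2>1).
\end{equation}

The first lemma is the normal form.

\begin{lem}\label{nf}
Let $B=(R_2(\theta\om),\,\theta\p_2\theta)$. Then
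\begin{equation}\label{nfeq}
\p_t(Z-B)=\cL(Z-B)+R_1Q+F,
\end{equation}
and for $0\le t\le T$,
\begin{gather}
\|\Lambda^{-1}\cN\|_{H^{12}}+\|B\|_{H^9}+\|Q\|_{H^8}\ls\cE^2\jb t^{-\frac{21}{20}},\label{N1}\\
\|F\|_{Y^9}\ls\cE^2\jb t^{-\frac98},\label{N2}\\
\jb t^{\frac12}\|Q\|_{Y^5}+\jb t^{\frac54}\|Q\|_{H^3}+\jb t\|\p_1Q\|_{Y^0}+\jb t^{\frac74}\|\p_1Q\|_{L^2}\ls\cE^2 .\label{N3}
\end{gather}
In addition, $\|Z_0\|_{Y^9}+\|B(0)\|_{Y^9}\ls\ve$.
\end{lem}

\begin{proof}
The equations $D_t\om=\p_1\theta+\nu\p_{11}\om$ and $D_t\theta=-u_2+\eta\p_{11}\theta$ give (\ref{key}) by the product rule. We insert (\ref{key}) into
\[
\cN=-\big(R_1(u_1\om)+R_2(u_2\om),\ \p_1(u_1\theta)+\p_2(u_2\theta)\big)
\]
and use $\nu+\eta=2$. The result is $\cN=\p_tB-R_1(u_1\om,0)-\p_1G+F$, where
\begin{align*}
G&=\Big(R_2\big(\tfrac12\theta^2+\eta\,\om\p_1\theta+\nu\,\theta\p_1\om\big),\ u_1\theta+\eta\,\p_2(\theta\p_1\theta)\Big),\\
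F&=\Big(R_2\big(2\,\p_1\theta\,\p_1\om+u\cdot\na(\theta\om)\big),\ \p_2\big(\eta(\p_1\theta)^2+\theta\,u\cdot\na\theta\big)\Big).
\end{align*}
Since $\p_1=R_1\Lambda$, equation (\ref{nfeq}) holds with
\[
Q=\begin{pmatrix}\nu\Lambda\p_1&1\\1&\eta\Lambda\p_1\end{pmatrix}B-(u_1\om,0)-\Lambda G .
\]
Because $\Lambda=-R_1\p_1-R_2\p_2$, the function $Q$ is a finite sum of terms $\cR(\p^\alpha V\p^{\alpha'}V)$ with $|\alpha|+|\alpha'|\le3$. The function $B$ has the same form with $|\alpha|+|\alpha'|\le1$. Also $\Lambda^{-1}\cN=\cR(V\otimes V)$, since $u\cdot\na\om=\na\times\na\cdot(u\otimes u)$.

Interpolation between the norms in $\cE$ gives
\begin{align*}
\|V\|_{H^{12}}&\ls\|V\|_{H^8}^{1/5}\|V\|_{H^{13}}^{4/5}\ls\cE\jb t^{-\frac1{20}},\\
\|\p_1V\|_{H^{10}}&\ls\|\p_1V\|_{H^8}^{1/2}\|V\|_{H^{13}}^{1/2}\ls\cE\jb t^{-\frac38}.
\end{align*}
By (\ref{moser}), the left side of (\ref{N1}) is $O(\|V\|_{L^\infty}\|V\|_{H^{12}})$, which proves (\ref{N1}). The four norms in (\ref{N3}) are bounded, in order, by constants times
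\[
\|V\|_{H^8}^2,\quad\|V\|_{L^\infty}\|V\|_{H^6},\quad\|V\|_{H^3}\|\p_1V\|_{H^3},\quad\|V\|_{W^{3,\infty}}\|\p_1V\|_{H^3}.
\]
This proves (\ref{N3}). Each quadratic term of $F$ has two factors $\p_1V$ and one further derivative. Each cubic term has two derivatives. Hence
\[
\|F\|_{Y^9}\ls\|\p_1V\|_{H^5}\|\p_1V\|_{H^{10}}+\|V\|_{W^{3,\infty}}\|V\|_{H^5}\|V\|_{H^{11}},
\]
which proves (\ref{N2}). Finally, $\|Z_0\|_{Y^9}\ls\|V_0\|_{W^{9,1}}$ and $\|B(0)\|_{Y^9}\ls\|V_0\|_{H^{10}}^2$.
\end{proof}

We split $Z=Z^d+Z^w$ with $Z^w=\chi(D)Z$. Duhamel's formula for (\ref{Zeq}) gives
\begin{align}
Z^d(t)&=\cD(t)Z_0+\int_0^t\cD(t-\tau)\cN\,d\tau,\label{duhD}\\
Z^w(t)&=\cW(t)Z_0+\int_0^t\cW(t-\tau)\cN\,d\tau.\label{duhW}
\end{align}
From (\ref{nfeq}) we get a second formula for $Z^w$:
\begin{equation}\label{duh2}
\begin{aligned}
Z^w(t)={}&\chi(D)B(t)+\cW(t)(Z_0-B(0))\\
&+\int_0^t\cW(t-\tau)F\,d\tau+\int_0^t\cW(t-\tau)R_1Q\,d\tau\\
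=:{}&I_1+I_2+I_3+I_4 .
\end{aligned}
\end{equation}

\begin{lem}\label{decay}
For $0\le t\le T$,
\[
\jb t^{\frac14}\|V\|_{H^8}+\jb t^{\frac34}\|\p_1V\|_{H^8}+\jb t\|V\|_{W^{3,\infty}}\ls\delta .
\]
\end{lem}

\begin{proof}
Since $V=\cR Z$, it suffices to estimate $Z$, with $\cB$ in place of $W^{3,\infty}$.

We begin with $Z^d$. By (\ref{duhD}), (\ref{Dest}), (\ref{N1}) and (\ref{conv}),
\begin{equation}\label{Zd}
\jb t^{\frac12}\|Z^d\|_{H^8}+\jb t\big(\|\Lambda Z^d\|_{H^8}+\|Z^d\|_{\cB}\big)+\jb t^{\frac{21}{20}}\|\Lambda Z^d\|_{\cB}\ls\delta .
\end{equation}

Next we bound $\p_1^jZ^w$ in $H^8$ for $j=0,1$. Fix $t$, and let $\Pi$ be the Fourier projection onto $|\xi|\le\jb t^{-1/4}$. At these frequencies we use (\ref{duhW}). By (\ref{W2}), (\ref{N1}) and (\ref{conv}),
\begin{align*}
\|\p_1^j\Pi Z^w\|_{H^8}&\ls\ve\jb t^{-\frac14-\frac j2}+\jb t^{-\frac14}\int_0^t\jb{t-\tau}^{-\frac j2}\|\Lambda^{-1}\cN\|_{H^8}\,d\tau\\
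&\ls\delta\jb t^{-\frac14-\frac j2}.
\end{align*}
At the other frequencies we use (\ref{duh2}) and the bound $|\rho|\le\jb t^{1/4}|\xi_1|$. By (\ref{W2}), (\ref{N1}), (\ref{N2}) and (\ref{conv}),
\begin{align*}
\|\p_1^j(I-\Pi)Z^w\|_{H^8}\ls{}&\|B\|_{H^9}+\ve\jb t^{-\frac14-\frac j2}+\int_0^t\jb{t-\tau}^{-\frac14-\frac j2}\|F\|_{Y^9}\,d\tau\\
&+\jb t^{\frac14}\int_0^t\jb{t-\tau}^{-\frac{j+1}2}\|Q\|_{H^8}\,d\tau\\
\ls{}&\delta\jb t^{-\frac14-\frac j2}.
\end{align*}

It remains to bound $Z^w$ in $\cB$. By (\ref{N1}),
\begin{equation}\label{I1}
\|I_1\|_{\cB}\ls\|B\|_{H^5}\ls\delta\jb t^{-\frac{21}{20}}.
\end{equation}
Summing (\ref{Lb}) over $K$ gives $\|\cW(t)f\|_{\cB}\ls\jb t^{-1}\|f\|_{Y^6}$. Hence, by (\ref{N2}) and (\ref{conv}),
\[
\|I_2\|_{\cB}+\|I_3\|_{\cB}\ls\delta\jb t^{-1}.
\]
For $I_4$, write $\sigma=t-\tau$, $R_1=\p_1\Lambda^{-1}$ and
\[
n_K=\|P_K\cW(\sigma)R_1Q(\tau)\|_{L^\infty}.
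\]
We distinguish three cases and use (\ref{N3}) in each.

If $\tau\le t/2$, then (\ref{Lb}) with $j=1$ gives
\[
\sum_K\jb K^3n_K\ls\jb\sigma^{-\frac32}\|Q\|_{Y^5}\ls\delta\jb t^{-\frac32}\jb\tau^{-\frac12}.
\]
If $\tau\ge t/2$ and $K\ge1$, then (\ref{W2inf}) with $j=1$ gives
\[
\sum_{K\ge1}\jb K^3n_K\ls\jb\sigma^{-\frac34}\|Q\|_{H^3}\ls\delta\jb\sigma^{-\frac34}\jb t^{-\frac54}.
\]
If $\tau\ge t/2$ and $K<1$, we let $\p_1$ fall on $Q$ and use both (\ref{Lb}) and (\ref{W2inf}) with $j=0$:
\[
\sum_{K<1}n_K\ls\delta\sum_K\min\big\{K\jb\sigma^{-1}\jb t^{-1},\ K^{-\frac12}\jb\sigma^{-\frac14}\jb t^{-\frac74}\big\}\ls\delta\jb\sigma^{-\frac12}\jb t^{-\frac32}.
\]
Each of these three bounds has an integral $O(\delta\jb t^{-1})$ over its range of $\tau$. Thus $\|I_4\|_{\cB}\ls\delta\jb t^{-1}$.
\end{proof}

The next lemma locates the part of $\na V$ that is not integrable in time.

\begin{lem}\label{point}
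There are nonnegative functions $h\in L^1(0,T)$ and $\mu\in L^1(\R)$ with $\|h\|_{L^1}+\|\mu\|_{L^1}\ls\delta$ such that, on $\R^2\times[0,T]$,
\[
|\na V(x,t)|\le h(t)+(\gamma(t,\cdot)*\mu)(x_1).
\]
\end{lem}

\begin{proof}
Each entry of $\na V$ is, up to sign, a component of $\p_i\cR Z$ with $\cR\in\{I,R_1,R_2\}$. Fix such an operator $\p_i\cR$. By (\ref{Zd}) and (\ref{I1}), the contributions of $Z^d$ and $I_1$ are $O(\delta\jb t^{-21/20})$ and can be included in $h$.

The same is true of the contribution of $I_4$. Indeed, $\p_i\cR R_1Q=\p_1\cR R_iQ$. Using (\ref{Lc}) for $\sigma\le\jb\tau^2$ and (\ref{Lb}) for $\sigma\ge\jb\tau^2$, and summing over $K$, we find
\begin{align*}
\int_0^\infty\|\p_1\cW(\sigma)\cR R_iQ(\tau)\|_{L^\infty}\,d\sigma
&\ls\log(2+\tau)\,\|Q(\tau)\|_{H^2}+\jb\tau^{-1}\|Q(\tau)\|_{Y^3}\\
&\ls\delta\big(\jb\tau^{-\frac54}\log(2+\tau)+\jb\tau^{-\frac32}\big).
\end{align*}
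The right side is integrable in $\tau$. By Fubini's theorem,
\[
\int_0^T\|\p_i\cR I_4\|_{L^\infty}\,dt\ls\delta .
\]

To treat $I_2$ and $I_3$, define
\[
\mu_f(y_1)=\sum_K\jb K^4\int_\R|P_K\p_i\cR f(y_1,y_2)|\,dy_2 .
\]
Then $\|\mu_f\|_{L^1}\ls\sum_KK\jb K^4\|P_Kf\|_{L^1}\ls\|f\|_{Y^6}$, and (\ref{Ld}) gives
\[
|\p_i\cR\cW(t)f(x)|\ls(\gamma(t,\cdot)*\mu_f)(x_1)+\jb t^{-\frac32}\|f\|_{Y^6}.
\]
In $I_3$, the times $\tau\ge t/2$ contribute $O(\delta\jb t^{-9/8}\log(2+t))$ by (\ref{N2}), and this goes into $h$. For $\tau\le t/2$ we have $\gamma(t-\tau,\cdot)\le8\gamma(t,\cdot)$ by (\ref{gscale}). So the rest of $\p_i\cR(I_2+I_3)$ is bounded by a constant times
\[
\gamma(t,\cdot)*\Big(\mu_{Z_0-B(0)}+\int_0^T\mu_{F(\tau)}\,d\tau\Big)+\delta\jb t^{-\frac32}.
\]
By Lemma \ref{nf}, the function in parentheses has $L^1$ norm $O(\delta)$. Summing over the finitely many operators $\p_i\cR$ completes the proof.
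\end{proof}

We can now estimate the highest derivatives. The dissipation enters this estimate only through its sign.

\begin{lem}\label{energy}
For every $s\ge13$ and $0\le t\le T$,
\[
\|V(t)\|_{H^s}\le C_s(\|V_0\|_{H^s}+\delta).
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on $s$. With $\mu$ from Lemma \ref{point}, let
\[
\Phi(x_1,t)=\frac12\int_\R\frac{(x_1-y_1)^2}{\jb t^2+(x_1-y_1)^2}\,\mu(y_1)\,dy_1,\qquad w=e^{\Gamma\Phi},
\]
where $\Gamma=\Gamma(s)>0$ is chosen below. Direct differentiation gives $\p_t\Phi=-\gamma*\mu$. Since $\|\mu\|_{L^1}\ls1$,
\begin{equation}\label{weight}
1\le w\ls1,\qquad\p_tw=-\Gamma(\gamma*\mu)w,\qquad|\p_1w|\ls\jb t^{-1},\qquad|\p_{11}w|\ls\jb t^{-2}.
\end{equation}
For $|\alpha|=s$, apply $\p^\alpha$ to (\ref{pert}) and multiply by $w\,\p^\alpha V$. The two coupling terms cancel pointwise. After integrating by parts and dropping the dissipation, we obtain
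\[
\frac12\frac d{dt}\int w|\p^\alpha V|^2dx+\frac\Gamma2\int(\gamma*\mu)\,w|\p^\alpha V|^2dx\le J_1+J_2+J_3,
\]
where
\begin{align*}
J_1&=\frac12\int\Big(u_1\p_1w\,|\p^\alpha V|^2+\p_{11}w\,\big(\nu|\p^\alpha u|^2+\eta|\p^\alpha\theta|^2\big)\Big)dx,\\
J_2&=\int\p_1w\;\p^\alpha u_1\;\p^\alpha p\,dx,\\
J_3&=-\int w\,\p^\alpha V\cdot[\p^\alpha,u\cdot\na]V\,dx .
\end{align*}

By (\ref{weight}) and $\|u\|_{L^\infty}\le\jb t^{-1}$, we have $|J_1|\ls\jb t^{-2}\|V\|_{H^s}^2$. The pressure satisfies $\Delta p=\p_2\theta-\sum_{i,j}\p_i\p_j(u_iu_j)$. Hence
\[
\|\p^\alpha p\|_{L^2}\ls\|\theta\|_{H^{s-1}}+\|u\|_{L^\infty}\|u\|_{H^s},
\]
and
\[
|J_2|\ls\jb t^{-1}\|V\|_{H^{s-1}}\|V\|_{H^s}+\jb t^{-2}\|V\|_{H^s}^2 .
\]
By the Leibniz rule,
\[
|[\p^\alpha,u\cdot\na]V|\le C_s'|\na V||\na^sV|+C_s'\sum_{j=2}^{s-1}|\na^jV||\na^{s+1-j}V| .
\]
Inequality (\ref{moser}), applied to $\na^2V$, bounds the $L^2$ norm of the sum by a constant times
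\[
\|\na^2V\|_{L^\infty}\|V\|_{H^{s-1}}\ls\jb t^{-1}\|V\|_{H^{s-1}}.
\]
For the first term we use Lemma \ref{point}. We sum over $\alpha$ and choose $\Gamma$ large in terms of $C_s'$ and $s$. The terms containing $\gamma*\mu$ are then absorbed by the left side.

Let $E=\delta^2+\sum_{|\alpha|=s}\int w|\p^\alpha V|^2dx$. Then $\|V\|_{H^s}^2\ls E$, and we have shown that
\[
E'\ls\big(h+\jb t^{-2}\big)E+\jb t^{-1}\|V\|_{H^{s-1}}E^{\frac12}.
\]
By interpolation and Lemma \ref{decay},
\[
\|V\|_{H^{s-1}}\ls\|V\|_{L^2}^{\frac1s}\|V\|_{H^s}^{1-\frac1s}\ls\jb t^{-\frac1{4s}}E^{\frac12}.
\]
Therefore $E'\ls(h+\jb t^{-1-\frac1{4s}})E$. The coefficient has bounded integral, so Gronwall's inequality gives $E(t)\ls E(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Suppose first that $V_0$ lies in every $H^s$. Lemma \ref{decay} and Lemma \ref{energy} with $s=13$ show that
\[
\cE(T)\le C_1\big(\ve+\cE(T)^2\big)\qquad\text{whenever }T<T^*\text{ and }\cE(T)\le1 .
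\]
We may assume $C_1\ge1$ and $\cE(0)\le C_1\ve$. Take $\ve_0=1/(16C_1^2)$. If $\cE(T)\le4C_1\ve$, the inequality gives $\cE(T)\le2C_1\ve$. Since $\cE$ is continuous, $\cE(T)\le2C_1\ve$ for all $T<T^*$. Hence $T^*=\infty$ and (\ref{main}) holds. Now $\delta\le2\ve$, so Lemma \ref{energy} gives (\ref{high}).

A general datum can be mollified without increasing any of the norms involved. By the $L^2$ estimate for differences (Lemma \ref{rel} below), the corresponding solutions converge to $V$ in $L^2$ at each time $t<T^*$. The bounds (\ref{main}) and (\ref{high}) pass to the limit, and they force $T^*=\infty$.
\end{proof}

\section{Proof of Theorem \ref{unstable}}\label{sec4}

We first construct a small solution that shears the fluid by a large amount. We then add a rapidly oscillating vorticity, which the shear carries to higher frequencies. The errors are controlled by the following lemma, which holds for all $\nu,\eta,\kappa\ge0$.

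\begin{lem}\label{rel}
Let $V,\widetilde V\in C([0,T];H^3)$ have divergence-free velocities. Suppose that $V$ solves (\ref{pert}), and that $\widetilde V$ solves it, with some pressure, up to an error $f+(0,0,\p_jf_1)$. Assume that $f_1=0$ or that the thermal diffusivity in the direction $x_j$ is positive. Then, on $[0,T]$,
\[
\|V-\widetilde V\|_{L^2}\le Ce^{C\int_0^T\|\na\widetilde V\|_{L^\infty}dt}\Big(\|V_0-\widetilde V_0\|_{L^2}+\|f\|_{L^1_tL^2_x}+\|f_1\|_{L^2_tL^2_x}\Big).
\]
\end{lem}

\begin{proof}
The difference $e=V-\widetilde V$ has temperature component $e_3$ and satisfies
\begin{multline*}
\frac12\frac d{dt}\|e\|_{L^2}^2+\eta\|\p_1e_3\|_{L^2}^2+\kappa\|\p_2e_3\|_{L^2}^2\\
\le\|\na\widetilde V\|_{L^\infty}\|e\|_{L^2}^2+\|f\|_{L^2}\|e\|_{L^2}+\|f_1\|_{L^2}\|\p_je_3\|_{L^2}.
\end{multline*}
Apply Young's inequality to the last term, and then Gronwall's inequality.
\end{proof}

From now on we make the assumptions of Theorem \ref{unstable}.

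\begin{lem}\label{shear}
Let $0<\delta\le1\le M$. There are $T>0$ and a smooth solution $\bar V=(\bar u,\bar\theta)$ on $[0,T]$, with a Schwartz datum satisfying $\|\bar V_0\|_X\le C\delta$, for which the following holds. Let $S$ solve
\[
\p_tS+\bar u\cdot\na S=0,\qquad S(x,0)=x_1+x_2 .
\]
Then, along all particle paths that start in some ball $\Omega\subset\{|x|<1\}$,
\[
\p_1S\ge\tfrac12\ \text{ and }\ \p_2S\ge\tfrac12\quad\text{for }0\le t\le T,\qquad M\le|\na S|\le4M\quad\text{at }t=T .
\]
The constant $C$ does not depend on $\delta$ or $M$.
\end{lem}

\begin{proof}
Fix real Schwartz functions $\varphi_1,\varphi_2$ on $\R$ with $\varphi_1(0)=\varphi_2''(0)=1$, such that $\widehat\varphi_1$ is supported in $[-1,1]$ and $\widehat\varphi_2$ in $\{1\le|\xi_2|\le2\}$. For $\ell\ge1$ and $\na^\perp=(-\p_2,\p_1)$, put
\[
A=\delta\ell^{-1/q},\qquad T=M/A,\qquad\bar u_0=A\na^\perp\big(\varphi_1(x_1/\ell)\varphi_2(x_2)\big),\qquad\bar\theta_0=0 .
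\]
Then $\|\bar V_0\|_X\ls A\ell^{1/q}=\delta$. In this proof, $o(\cdot)$ refers to the limit $\ell\to\infty$ with $\delta$ and $M$ fixed.

Let $V^L$ be the solution of the linearized system with this datum. In the variables $(a,\theta)$ it solves
\[
\p_t\widehat a=i\rho\,\widehat\theta,\qquad\p_t\widehat\theta=i\rho\,\widehat a-(\eta\xi_1^2+\kappa\xi_2^2)\widehat\theta .
\]
Its Fourier support lies in $\{|\xi_1|\le1/\ell,\ 1\le|\xi_2|\le2\}$, where $|\rho|\le1/\ell$. We have $|\widehat a|^2+|\widehat\theta|^2\le|\widehat a_0|^2$, together with $\|\widehat a_0\|_{L^1}\ls A$ and $\|\widehat a_0\|_{L^2}\ls A\ell^{1/2}$. Integrating the second equation and then the first gives, for $t\le T$,
\[
|\widehat\theta|\le\ell^{-1}\min\{T,\kappa^{-1}\}|\widehat a_0|,\qquad|\widehat a-\widehat a_0|\le\ell^{-2}T\min\{T,\kappa^{-1}\}|\widehat a_0| .
\]
If $\kappa>0$, then $T=O(\ell)$. If $q>1$, then $T=o(\ell)$. In both cases the last factor multiplying $|\widehat a_0|$ tends to zero. Hence $\|u^L-\bar u_0\|_{W^{1,\infty}}=o(A)$ on $[0,T]$.

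We also have $\|V^L\|_{W^{4,\infty}}\ls A$. Both $u_2^L$ and $\p_1V^L$ carry a factor $1/\ell$, so
\[
\|u^L\cdot\na V^L\|_{H^3}\ls A^2\ell^{-1/2}.
\]
The standard $H^3$ estimate for $e=\bar V-V^L$ therefore reads
\[
\frac d{dt}\|e\|_{H^3}\le C\big(A+\|e\|_{H^3}\big)\|e\|_{H^3}+CA^2\ell^{-1/2},\qquad e(0)=0 .
\]
Since $AT=M$, a continuity argument shows that, for large $\ell$, the solution $\bar V$ exists on $[0,T]$ and $\|e\|_{H^3}\le Ce^{CM}A\ell^{-1/2}$. Consequently
\[
\|\bar u-\bar u_0\|_{W^{1,\infty}}=o(A)\qquad\text{on }[0,T].
\]

In particular, $\bar u_1=O(A)$ and $\bar u_2=o(A)$. Up to time $T$, the particle starting at the origin therefore satisfies $x_1=O(M)=o(\ell)$ and $x_2=o(1)$. Along its path, $\p_2\bar u_1=-A+o(A)$, and the other entries of $\na\bar u$ are $o(A)$. Along the same path,
\[
\frac d{dt}\p_jS=-\p_j\bar u\cdot\na S .
\]
Thus $\na S=(1,1+At)+o(1)$ on $[0,T]$. For large $\ell$ the required inequalities hold strictly on this path. By continuity they hold on nearby paths.
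\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
(a) Take $\bar V$, $T$, $S$ and $\Omega$ from Lemma \ref{shear}, and write $\bar D_t=\p_t+\bar u\cdot\na$. Let $b$ solve $\bar D_tb=0$ with $b(\cdot,0)\in C_c^\infty(\Omega)$ and $\|b(\cdot,0)\|_{L^2}=1$. For large $N$, set
\[
\epsilon_N=\delta N^{-s},\qquad v=\frac{\epsilon_N}N\,\na^\perp\Big(\frac{b\cos(NS)}{|\na S|^2}\Big),\qquad\widetilde V=\bar V+(v,0).
\]
Let $V$ be the solution with the Schwartz datum $\widetilde V(0)$. The field $v(0)$ is supported in the unit ball, and $k\le s$, $q\le2$. Hence $\|V_0\|_X\le C\delta$ for large $N$, with $C$ independent of $\delta$ and $M$. Below, $O(\cdot)$ denotes a bound in $L^2$ that is uniform on $[0,T]$. The implicit constants may depend on $\bar V$ and $b$, but not on $N$.

We compute the error of $\widetilde V$. Let $\zeta=\na^\perp S$ and $\mathbf c=b\,\zeta/|\zeta|^2$. The leading part of $v$ is $-\epsilon_N\mathbf c\sin(NS)$. Since $\bar D_tS=0$,
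\[
\bar D_tv+v\cdot\na\bar u=-\epsilon_N\big(\bar D_t\mathbf c+\mathbf c\cdot\na\bar u\big)\sin(NS)+O(\epsilon_N/N).
\]
The identity $\bar D_t\zeta=\zeta\cdot\na\bar u$ gives
\[
\bar D_t\mathbf c+\mathbf c\cdot\na\bar u=\frac{2b}{|\zeta|^2}\Big(\zeta\cdot\na\bar u-\frac{\zeta\cdot(\zeta\cdot\na\bar u)}{|\zeta|^2}\,\zeta\Big).
\]
This vector is orthogonal to $\zeta$. It therefore equals $c_1\na S$ for a smooth function $c_1$ supported in $\operatorname{supp}b$, and
\[
c_1\na S\,\sin(NS)=-N^{-1}\na\big(c_1\cos(NS)\big)+O(1/N).
\]
Also $v\cdot\na v=O(\epsilon_N^2N)=O(\epsilon_N/N)$, because $s\ge2$. So the error in the momentum equation is a gradient plus $O(\epsilon_N/N)$.

The error in the temperature equation is
\[
v_2+v\cdot\na\bar\theta=\epsilon_Nc_2\sin(NS)+O(\epsilon_N/N),
\]
with $c_2$ smooth and supported in $\operatorname{supp}b$. Choose a direction $x_j$ with positive diffusivity. Since $\p_jS\ge\frac12$ on $\operatorname{supp}b$,
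\[
c_2\sin(NS)=-N^{-1}\p_j\Big(\frac{c_2\cos(NS)}{\p_jS}\Big)+O(1/N).
\]
The norm $\|\na\widetilde V\|_{L^\infty}$ is bounded uniformly in $N$. Lemma \ref{rel} therefore gives
\begin{equation}\label{err}
\|V-\widetilde V\|_{L^2}\ls\epsilon_N/N\ls N^{-3}
\end{equation}
on $[0,T]\cap[0,T^*)$.

In fact $T^*>T$ for large $N$. We have $\|\widetilde V\|_{H^3}\ls N$. As long as $\|\na(V-\widetilde V)\|_{L^\infty}\le1$, estimate (\ref{local}) gives $\|V\|_{H^3}\ls N$, and then
\[
\|\na(V-\widetilde V)\|_{L^\infty}\ls\|V-\widetilde V\|_{L^2}^{1/3}\|V-\widetilde V\|_{H^3}^{2/3}\ls N^{-1/3}.
\]
The claim follows by continuity.

Now let $\Pi$ be the Fourier projection onto $|\xi|\ge MN/2$. Since $\bar u(T)$ lies in every Sobolev space, $\|\Pi\bar u(T)\|_{L^2}=o(\epsilon_N)$. For $|\xi|<MN/2$, the phases $\pm S(x,T)-x\cdot\xi/N$ have gradient at least $M/2$ on $\operatorname{supp}b(\cdot,T)$. Repeated integration by parts then gives $\|(I-\Pi)v(T)\|_{L^2}=o(\epsilon_N)$. Finally, the flow preserves area, so
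\[
\lim_{N\to\infty}\epsilon_N^{-2}\|v(T)\|_{L^2}^2=\frac12\int\frac{b^2}{|\na S|^2}(x,T)\,dx\ge\frac1{32M^2}.
\]
Together with (\ref{err}), these facts give $\|\Pi u(T)\|_{L^2}\ge\epsilon_N/(6M)$ for large $N$. Hence
\[
\|u(T)\|_{H^s}\ge c_s(MN)^s\frac{\epsilon_N}M=c_s\,\delta M^{s-1},
\]
where $c_s>0$ depends only on $s$. Since $\delta\le1$ and $M\ge1$ are arbitrary, this proves (a).

(b) For $R\in\mathbb N$, let $X_R$ be the set of data in $X$ with $\|V(t)\|_{H^s}\le R$ for all $t<T^*$. For such data $T^*=\infty$. By Baire's theorem, it suffices to show that each $X_R$ is closed and has empty interior.

Suppose $V_0^n\in X_R$ and $V_0^n\to V_0$ in $X$. By Lemma \ref{rel} with $\widetilde V=V$, we have $V^n(t)\to V(t)$ in $L^2$ for each $t<T^*(V_0)$. Hence $\|V(t)\|_{H^s}\le R$, and $X_R$ is closed.

Suppose next that $X_R$ contains the closed ball of radius $\delta$ about some $V_0$. By (a) there is a solution $V'$ on an interval $[0,T]$ with $\|V_0'\|_X\le\delta$ and $\|V'(T)\|_{H^s}>R$. For $y\in\R^2$, let $V^y$ be the solution with datum $V_0+V_0'(\cdot-y)\in X_R$. The function $V+V'(\cdot-y)$ solves (\ref{pert}) up to the error
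\[
u\cdot\na V'(\cdot-y)+u'(\cdot-y)\cdot\na V .
\]
By dominated convergence, this error tends to zero in $L^1(0,T;L^2)$ as $|y|\to\infty$. Lemma \ref{rel} then shows that $V^y(\cdot+y,T)$ converges weakly in $L^2$ to $V'(T)$. But $\|V^y(T)\|_{H^s}\le R$ for all $y$, so $\|V'(T)\|_{H^s}\le R$. This contradiction completes the proof.
\end{proof}

\end{document}
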